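# First-order symmetry breaking in a hollow two-dimensional vortex gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Same-sign vortices in a disk-shaped superfluid relax to maximum-entropy states, which move off axis at high energy. The transition is conventionally identified with a continuous bifurcation at rotation frequency $\hat\omega=1$. We study global entropy maxima in the hollow half of the mean-field phase diagram, where the mean-square radius $\mathcal M$ exceeds $1/2$, and prove that this identification can fail. The transition is continuous for $\mathcal M$ near $1/2$. For every $\mathcal M\ge0.99$ it is first order, and the bifurcation state is never an equilibrium. As $\epsilon=1-\mathcal M\to0$, a single droplet condenses from the wall layer at an excess energy asymptotic to $(\epsilon/4)^{4/3}\ln^{1/3}(1/\epsilon)$, and the inverse temperature jumps to one third of its value. We also bound the transition energy explicitly for all $\mathcal M>1/2$.

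## I. Introduction

Onsager explained the large vortices of two-dimensional flow as negative-temperature equilibria of a point-vortex gas [1]. Atomic superfluids now allow the mean-field form of this theory [2] to be tested [3]. Reeves *et al.* [4] found that same-sign vortices in a disk relax to solutions of the Poisson-Boltzmann equation at both signs of temperature, including states displaced from the axis.

Those measurements were interpreted with the phase diagram of Smith and O'Neil [5]. In it, the off-axis phase begins where the symmetric solution bifurcates, at $\hat\omega=1$, and the dipole moment then grows as a square root. The experiments all had $\mathcal M<1/2$. For $\mathcal M>1/2$ the symmetric states are hollow, with their density peaked at the wall.

A bifurcation, however, does not determine which state has the greatest entropy. Global comparisons have been made in the theory linearized about a uniform gas [6], most recently for arbitrary vortex imbalance [7]. Bifurcations have been computed numerically for continuous vorticity [8], and off-axis states of electron plasmas have been modeled as a compact vortex in a diffuse background [9]. The rigorous theory [10] has produced first-order transitions in dumbbell-shaped containers, which have no angular momentum constraint [11]. To our knowledge, the order of the transition of the nonlinear hollow gas has not been established.

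In this work we show that the order changes along the phase boundary, and we solve the transition in the limit of a thin wall layer. All results are analytical and concern global maxima, with no ansatz for the density.

Section II defines the model and states the results. Section III establishes the order of the transition, and Sec. IV treats the thin layer. Section V gives conclusions.

## II. Hollow vortex gas in a disk

### A. Mean-field theory

We use the units of Ref. [4]. A probability density $n$ on the unit disk has

$$
\mathcal S[n]=-\int n\ln n,\qquad \mathcal H[n]=\tfrac12\int n\phi_n,\qquad \mathcal M[n]=\int r^2n,\qquad \boldsymbol{\mathcal D}=\int\mathbf r\,n .
$$

Write $t=r^2$, $s=1-t$ and $\epsilon=1-\mathcal M$. The stream function solves $\nabla^2\phi_n=-4\pi n$ and vanishes on the wall:

$$
\phi_n(\mathbf r)=\int G(\mathbf r,\mathbf r')\,n(\mathbf r')\,d^2r',\qquad G=\ln\!\left(1+\frac{ss'}{|\mathbf r-\mathbf r'|^2}\right). \tag{1}
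$$

The energy extends to a positive quadratic form on signed densities.

An *equilibrium* is a global maximum of $\mathcal S$ at given $\mathcal H$ and $\mathcal M$. It is *on axis* if it is rotationally symmetric and *off axis* otherwise. Throughout, $1/2<\mathcal M<1$. The Gaussian state $n_B\propto e^{\gamma r^2}$ maximizes the entropy at given $\mathcal M$ alone. Its energy and entropy are $\mathcal H_B$ and $\mathcal S_B$.

Appendix A proves three basic properties at fixed $\mathcal M$.

**(P1)** For $\mathcal H\le\mathcal H_B$ an equilibrium is unique, hence on axis. For $\mathcal H>\mathcal H_B$ equilibria exist and satisfy

$$
n=n_0\exp(b\phi_n+\gamma r^2),\qquad b=-\hat\beta>0,\qquad\gamma=b\hat\omega . \tag{2}
$$

**(P2)** Each equilibrium with $\mathcal H\ge\mathcal H_B$ lies on a smooth curve of densities, parametrized by energy, whose slope there is $d\mathcal S/d\mathcal H=-b$. The maximum entropy is continuous on $[\mathcal H_B,\infty)$. Equilibria with convergent energies in this range have a subsequence converging weakly to an equilibrium.

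**(P3)** At an equilibrium with $b>0$,

$$
Q(h)\equiv\int nh^2-2b\,\mathcal H[nh]\ge0
$$

for every bounded $h$ such that $nh$ is orthogonal to $1$, $r^2$ and $\phi_n$.

If $h$ vanishes on the wall, expanding $\int|\nabla(h-b\phi_{nh})|^2\ge0$ gives

$$
Q(h)\le\frac1{4\pi b}\int|\nabla h|^2-\int nh^2 . \tag{3}
$$

Both sides vanish if $h$ also solves

$$
-\nabla^2h=4\pi b\,nh . \tag{4}
$$

Since $-\nabla^2\ln n=4\pi bn-4\gamma$, the Cartesian and angular derivatives of $\ln n$ solve Eq. (4).

We compare states through the relative entropy $K(n|g)=\int[n\ln(n/g)-n+g]$. If $g$ solves Eq. (2) and $n$ has the same $\mathcal M$, then

$$
\mathcal S[g]-\mathcal S[n]=b\,(\mathcal H[n]-\mathcal H[g])+K(n|g)-b\,\mathcal H[n-g]. \tag{5}
$$

Taylor's theorem and Young's inequality give, on any region and without normalization,

$$
\int\frac{(n-g)^2}{2\max(n,g)}\le K(n|g), \tag{6}
$$

$$
\int(n-g)v\le K(n|g)+\int g\,(e^v-1-v). \tag{7}
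$$

For bounded $g$ and $K\le1/4$, the choice $v=\pm\sqrt K\,G$ yields

$$
\|\phi_n-\phi_g\|_\infty\le C\sqrt{K(n|g)} . \tag{8}
$$

### B. Phase diagram

**Result I (all hollow states).** Let $t_0=2\mathcal M-1$. Equilibria are on axis for $\mathcal H\le\mathcal H_B$ and off axis for

$$
\mathcal H\ge\mathcal H_{\rm an}\equiv\frac{(1-t_0)(1-3t_0)-2t_0^2\ln t_0}{4(1-t_0)^2}.
$$

An on-axis equilibrium with $b>0$ increases with $r$ and has $\hat\omega\ge1$.

**Result II (continuous transition).** Let $\eta=\mathcal M-1/2$ be sufficiently small, and let $j$ be the first positive zero of $J_1$. Equilibria are on axis up to an energy

$$
\mathcal H_*=\tfrac14-\eta+\tfrac18j^2\eta^2+O(\eta^3),
$$

where $\hat\omega=1$, and off axis at all higher energies. Just above $\mathcal H_*$ they are unique up to rotation and branch off continuously, with $|\boldsymbol{\mathcal D}|^2=[1+O(\eta)](\mathcal H-\mathcal H_*)$.

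**Result III (first-order transition).** Fix $\mathcal M\ge0.99$. Every on-axis equilibrium with $b>0$ has $\hat\omega>1$, and no on-axis equilibrium is a limit of off-axis ones. There is an energy at which both kinds coexist. At any such energy they have different $(\hat\beta,\hat\omega)$.

For the thin layer, define

$$
L=\ln\frac1\epsilon,\quad \chi=\frac{\epsilon^2}{48},\quad b_*=\left(\frac{16L}{\epsilon^2}\right)^{1/3},\quad X=\frac{\mathcal H-\mathcal H_B}{\chi b_*},\quad Y=\frac{\mathcal S_B-\mathcal S}{\chi b_*^2}.
$$

The symbol $\simeq$ means that the ratio of the two sides tends to one.

**Result IV (droplet condensation).** For sufficiently small $\epsilon$ there is exactly one transition energy $\mathcal H_*$, and

$$
\mathcal H_*-\mathcal H_B\simeq3\chi b_*=(\epsilon/4)^{4/3}L^{1/3}. \tag{9}
$$

Below it the equilibrium is unique and on axis. Above it every equilibrium is off axis, and at it both kinds coexist. If $\epsilon\to0$ and $X$ tends to a finite positive limit, the equilibria behave as in Table I.

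| | On axis ($X\le3$) | Off axis ($X\ge3$) |
|---|---|---|
| $p=\lim(-\hat\beta/b_*)$ | $p=X$ | $X=p+2/p^2$, with $p\le1$ |
| $\lim Y$ | $p^2/2$ | $p^2/2+4/p$ |
| $\hat\omega$ | $\simeq1/(pb_*\epsilon)$ | $\simeq1/(pb_*\epsilon)$ |
| $\lVert\boldsymbol{\mathcal D}\rVert$ | $0$ | $\simeq2/(pb_*)$ |

*Table I. Equilibria of the thin layer. At the transition $p$ jumps from 3 to 1, and the dipole moment jumps from zero to $(\epsilon^2/2L)^{1/3}$ to leading order. The last on-axis equilibrium has $\hat\omega\simeq(432\,\epsilon L)^{-1/3}\to\infty$.*

## III. Order of the transition

### A. Bounds on the on-axis phase

We first prove Result I. Let $n=e^{u(r)}$ be an equilibrium with $b>0$. By (P3), the right side of Eq. (3) is nonnegative on functions $h=w(r)\cos\theta$ that vanish on the wall.

Suppose $u'(r_0)=0$ with $0<r_0<1$. Then $u'\cos\theta$, set to zero for $r>r_0$, makes this form vanish. It is therefore a minimizer and solves Eq. (4) in the whole disk. Uniqueness for the radial equation forces $u'\equiv0$, which gives $\mathcal M=1/2$.

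Hence $u'$ has one sign, and it is positive because $\mathcal M>1/2$. Since $u'(1)=2b(\hat\omega-1)$, we have $\hat\omega\ge1$.

Let $m(t)$ be the fraction of vortices inside radius $\sqrt t$. It is strictly convex, and

$$
\epsilon=\int_0^1m\,dt,\qquad\mathcal H=\int_0^1\frac{m^2}{2t}\,dt . \tag{10}
$$

The uniform annulus $m_{\rm an}=(t-t_0)_+/(1-t_0)$ has the same $\epsilon$ and has energy $\mathcal H_{\rm an}$. The difference $m_{\rm an}-m$ has zero integral and changes sign once, from negative to positive. The weight $(m_{\rm an}+m)/2t$ is strictly increasing. Their product has positive integral, so $\mathcal H<\mathcal H_{\rm an}$. With (P1), this proves Result I.

### B. Continuous transition near the uniform state

The limit $\eta\to0$ leads to the linearized theory of Chavanis and Sommeria [6]. We show that it controls the nonlinear equilibria. In this subsection $\langle\cdot\rangle$ is the area average, $\psi_f=\phi_f/\pi$, and $E[f]=\frac12\langle f\psi_f\rangle$.

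**Linear problem.** Consider $q_b(f)=\langle f^2\rangle-2bE[f]$ on functions of zero mean. Its null vectors solve $(\nabla^2+4b)f=0$ and are constant on the wall. Separation of variables shows that $q_b$ is positive definite for $b<b_0\equiv j^2/4$. At $b_0$ its null space $V$ is three dimensional, spanned by

$$
f_0=b_0\frac{J_0(jr)}{J_0(j)},\qquad f_1=j\,\frac{J_1(jr)}{J_2(j)}\cos\theta
$$

and the rotations of $f_1$. Standard Bessel integrals give

$$
\langle r^2f_0\rangle=\langle r\cos\theta\,f_1\rangle=1,\qquad E[f_0]=E_0\equiv j^2/8,\qquad E[f_1]=1 .
$$

**Convergence of equilibria.** Put $\delta^2=\mathcal H[n-1/\pi]=\mathcal H+\mathcal M-3/4$. The Cauchy-Schwarz inequality gives $\eta\le\delta$. By Result I it suffices to consider $\mathcal H>\mathcal H_B$ with $\delta\to0$.

The trial density $n_B(1+cr\cos\theta)$ attains the required energy with $c=O(\delta)$. An equilibrium therefore has $K(n|1/\pi)=O(\delta^2)$. Write $\pi n=1+\delta f$, so that $E[f]=1$ and

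$$
\delta^{-1}\ln(1+\delta f)=b\psi_f+c_1r^2+c_0 . \tag{11}
$$

By Eq. (6) the functions $f$ are uniformly integrable, and by Eq. (8) the $\psi_f$ are uniformly bounded. Along a subsequence $f\rightharpoonup f_\infty$ and $\psi_f$ converges in $L^1$. Thus $E[f_\infty]=1$ and $\langle f_\infty\rangle=0$. In particular $f_\infty$ is not constant, so $\psi_{f_\infty}$, $r^2$ and $1$ are linearly independent.

The left side of Eq. (11) is bounded in measure, so independence forces $b,c_0,c_1$ to be bounded. Along a further subsequence they converge, and $f$ converges uniformly.

Some nonzero $h\in V$ is orthogonal to both $r^2$ and $\phi_n$. Applying (P3) to $h/n$ gives $b_\infty\equiv\lim b\le b_0$. By Eq. (11), $f_\infty$ then minimizes the convex form $q_{b_\infty}$ at fixed $\lambda=\langle r^2f_\infty\rangle=\lim\eta/\delta$. There are two cases.

- If $b_\infty=b_0$, the minimum is zero. After a rotation $f_\infty=\lambda f_0+df_1$, with $\lambda^2E_0+d^2=1$.
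- If $b_\infty<b_0$, then $n$ is eventually on axis. Indeed, $h=\partial_\theta\ln n$ obeys $j^2\int h^2\le\int|\nabla h|^2=4\pi b\int nh^2$, which forces $h=0$. Also $\lambda^2E_0>1$. Otherwise an element of $V$ with the same $\lambda$ and energy would be the unique minimizer $f_\infty$, forcing $b_\infty=b_0$.

Set $E=\delta^2/\eta^2$. For the Gaussian state $E\to3/2<E_0$. We have shown that equilibria are eventually on axis if $\lim E<E_0$, and off axis if $\lim E>E_0$. If $E\to E_0$, then $(\pi n-1)/\eta\to f_0$ and $b\to b_0$.

**Neighborhood of $E_0$.** Now write $\pi n=1+\eta f$ and add an auxiliary field $\boldsymbol\kappa$:

$$
\eta^{-1}\ln(1+\eta f)=b\psi_f+c_1r^2+c_0+\boldsymbol\kappa\cdot\mathbf r, \tag{12}
$$

$$
\langle f\rangle=0,\qquad\langle r^2f\rangle=1,\qquad E[f]=E,\qquad\langle\mathbf rf\rangle=\mathbf d .
$$

This system is analytic in the continuous function $f$ and the parameters, including at $\eta=0$. Its linearization at $(f_0,b_0)$, $\eta=0$, is Fredholm of index zero. Pairing the linearized equation with a null vector $h$ gives $q_{b_0}(h)=0$. The constraints then give $h=0$, and the variations of the multipliers vanish too.

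The implicit function theorem gives a locally unique solution for each $(\eta,E,\mathbf d)$ near $(0,E_0,\mathbf 0)$. By symmetry it is on axis when $\mathbf d=\mathbf 0$, and $\boldsymbol\kappa=k(\eta,E,d^2)\,\mathbf d$ with $k$ analytic.

At $\eta=0$, the solutions $f_0+df_1$ show that $k(0,E_0+d^2,d^2)=0$. Pairing Eq. (12) with $f_1$ gives $kd=(1-b/b_0)\langle ff_1\rangle$, so $\partial_Ek=-2\,\partial_Eb$ at the base point. The function $h=\partial_Ef$ is radial, nonzero and orthogonal to $r^2$, so it lies outside $V$. Pairing its equation with $h$ gives $\partial_Eb=q_{b_0}(h)>0$.

Thus $\partial_Ek<0$, and the zeros of $k$ form a graph

$$
E=E_*+[1+O(\eta)]\,d^2,\qquad E_*=E_0+O(\eta).
$$

Equilibria require $\boldsymbol\kappa=\mathbf 0$. For $E\le E_*$ this leaves only $\mathbf d=\mathbf 0$. For $E>E_*$ that solution is not a maximum, because $\partial\mathcal S/\partial\mathbf d=-\eta^2k\,\mathbf d$ and $k(\eta,E,0)<0$. The equilibrium must then lie on the graph.

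At $E_*$, the function $\partial_d\ln n$ is a solution $w(r)\cos\theta$ of Eq. (4) that vanishes on the wall. Regularity at the origin gives $w\propto u'$, so $\hat\omega=1$. Since $\mathcal H=\frac14-\eta+\eta^2E$ and $\boldsymbol{\mathcal D}=\eta\mathbf d$, Result II follows.

### C. First-order transition near the wall

Suppose that $\epsilon\le0.01$ and that an on-axis equilibrium has $b>0$ and $\hat\omega=1$. We construct a state of greater entropy by coupling the dipolar zero mode to a quadrupolar mode, which is very soft in a thin layer. Here $\langle\cdot\rangle$ is the average weighted by $n$, and $\|\cdot\|$ is the corresponding $L^2$ norm.

**Profile.** Define

$$
z=1-m,\qquad w=t-m=z-s,\qquad v=w/r,\qquad R=\pi nt/b .
$$

The variable $z$ is uniformly distributed on $[0,1]$. Convexity of $m$ gives $0\le w\le v\le z$ and $v\le r$. Equation (2) becomes

$$
\frac{d\ln n}{dt}=b\left(1-\frac mt\right),\qquad\text{so}\qquad u'=2bv,\qquad\frac{dR}{dm}=z+\frac1b-s . \tag{13}
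$$

Hence $R=\frac12(1-z^2)+\Delta$, where $\Delta=\int_0^m(1/b-s)\,dm\le m/b$. Chebyshev's integral inequality and Jensen's inequality give

$$
\epsilon=\left\langle\frac{mt}{bR}\right\rangle\ge\left\langle\frac{t}{1+b-bm/2}\right\rangle\ge\frac{1-\epsilon}{1+3b/4}.
$$

It follows that $b\ge130$, $1/b\le\epsilon$ and $|\Delta|\le\epsilon$.

By Eq. (13), the density of $s$ is log-concave. A nonnegative variable with such a density obeys $\langle s^2\rangle\le2\langle s\rangle^2$ [12]. Thus $\|s\|$ and $\|s-1/b\|$ are at most $\sqrt2\,\epsilon$.

**Trial state.** For small $\alpha$ take

$$
\tilde n=n\left[1+\alpha v\cos\theta+\alpha^2(h+cw\cos2\theta)\right],\qquad h=A\,\frac{d(Ry)}{dm},\qquad y=3z^2-\zeta z .
$$

The radial term changes $m$ by $\alpha^2ARy$, which vanishes at both ends. By Eq. (10) it preserves $\mathcal M$ if $\langle ty\rangle=0$. This fixes $\zeta$, and

$$
|2-\zeta|=\frac{|\langle s(3z^2-2z)\rangle|}{\langle tz\rangle}\le\frac{\epsilon}{1/2-\epsilon}<0.021 .
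$$

The function $v\cos\theta$ solves Eq. (4) and vanishes on the wall, so $Q(v\cos\theta)=0$. The energy change is therefore

$$
\frac{\alpha^2}{b}\left[A\langle my\rangle+\tfrac14\langle v^2\rangle\right]+O(\alpha^4),\qquad\langle my\rangle=-\frac{2\zeta-3}{12}.
$$

We choose $A=3\langle v^2\rangle/(2\zeta-3)$, so that $0<A<1.05$. An $O(\alpha^2)$ adjustment of $A$ then conserves the energy exactly.

Expanding Eq. (5) gives $\mathcal S[n]-\mathcal S[\tilde n]=W\alpha^4+o(\alpha^4)$, with

$$
W=\tfrac12Q(h)-\tfrac14\langle v^2h\rangle+\tfrac1{32}\langle v^4\rangle+\tfrac12c^2Q(w\cos2\theta)-\tfrac18c\,\langle v^2w\rangle . \tag{14}
$$

**Radial terms.** Let $h_0=1-3z-3z^2+6z^3$, for which $\|h_0\|^2=17/70$ and $\langle z^2h_0\rangle=-1/60$. Differentiation gives

$$
\frac hA-h_0=(2-\zeta)\frac{3z^2-1}{2}+\left(\frac1b-s\right)y-\Delta\,(6z-\zeta).
$$

The three terms have norms below $0.0094$, $0.0145$ and $0.0203$, whose sum is below $0.045$. Hence $\|h\|<0.565$ and $\frac12Q(h)\le\frac12\|h\|^2<0.160$.

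Since $0\le z^2-v^2\le2s$,

$$
|\langle v^2h\rangle|\le1.05\left(\frac1{60}+\frac{0.045}{\sqrt5}\right)+2\sqrt2\,\epsilon\,\|h\|<0.055 .
$$

Also $\langle v^4\rangle/32\le1/160<0.007$.

**Quadrupolar terms.** Insert $w=rv$ in Eq. (3) and integrate by parts, using the equation for $v$. The result is

$$
Q(w\cos2\theta)\le\frac1b\int_0^1v^2r\,dr\le\frac1{4b}.
$$

Moreover $\langle v^2w\rangle\ge\langle w^3\rangle\ge\frac14-3\epsilon\ge0.22$. With $c=b\langle v^2w\rangle/2$, the last two terms of Eq. (14) total at most $-b\langle v^2w\rangle^2/32<-0.196$. Therefore

$$
W<0.160+0.014+0.007-0.196<0 .
$$

The trial state has greater entropy, a contradiction. By Result I, on-axis equilibria with $b>0$ have $\hat\omega>1$.

**Discontinuity.** Suppose off-axis equilibria $n_i$ converge weakly to an on-axis equilibrium $n$. Their entropies converge, so $K(n_i|n)\to0$. By Eq. (8) their stream functions converge uniformly. Independence of $1,r^2,\phi_n$ makes the multipliers converge, so $n_i\to n$ uniformly.

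A subsequence of the normalized functions $\partial_\theta\ln n_i$ then converges to a nonzero solution of Eq. (4), with zero angular mean and zero boundary values. This is impossible for $b=0$. It is also impossible for $\hat\omega>1$, by Sturm comparison with $u'$, which is positive on $(0,1]$.

The energies in $[\mathcal H_B,\infty)$ that admit on-axis equilibria, and those that admit off-axis equilibria, thus form two closed sets. Both are nonempty and together they cover the half-line, so they intersect.

It remains to compare the multipliers at coexistence. Let $n_w$ be the density on the wall. Evaluating $\int n\ln n$ and $\int\mathbf r\cdot\nabla n$ with Eq. (2) gives

$$
\mathcal S=-\ln n_w-2b\mathcal H+\gamma\epsilon,\qquad 2\pi n_w+\frac b{8\pi}\oint(\partial_r\phi_n)^2d\theta=2+2\gamma\mathcal M .
$$

If the two states shared $(b,\gamma)$, they would share $n_w$ and the boundary integral. Both have mean value $-2$ for $\partial_r\phi_n$ on the wall, so this derivative would be constant for both. Their logarithms would solve the same elliptic equation with the same Cauchy data, and would coincide by unique continuation. This contradiction completes Result III.

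## IV. Droplet condensation

We now prove Result IV. Write $\sigma=\chi b_*^2=L/(3b_*)$, and note that $b_*\epsilon\to0$.

### A. Ring states

Fix any $P\ge5$. For $0\le b=pb_*\le Pb_*$, Appendix B constructs a smooth branch $g$ of on-axis solutions of Eq. (2), starting from $n_B$. We call them rings. Uniformly on this branch,

$$
g\simeq\frac\gamma\pi e^{-\gamma s},\qquad\gamma\simeq\frac1\epsilon,\qquad\phi_g=\epsilon(1-e^{-s/\epsilon})+o(\epsilon),\qquad\frac{d\mathcal H[g]}{db}\simeq\chi . \tag{15}
$$

Since $d\mathcal S=-b\,d\mathcal H$, a ring has $X\simeq p$ and $Y\simeq p^2/2$. For any density $n$ with the same $\mathcal M$, Eq. (5) becomes

$$
Y=pX-\frac{p^2}2+\frac{K(n|g)-b\,\mathcal H[n-g]}{\sigma}+o(1), \tag{16}
$$

with an error independent of $n$.

For a positive weight $w$, symmetry and positivity of $G$ give $2\mathcal H[f]\le\|\phi_w\|_\infty\int f^2/w$. By Eq. (6),

$$
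\mathcal H[n-g]\le\|\phi_{\max(n,g)}\|_\infty\,K(n|g). \tag{17}
$$

An on-axis equilibrium with $X\ge0$ has increasing $m/t$, so $\|\phi_n\|_\infty=\int(m/t)\,dt\le2\epsilon$ by Chebyshev's inequality. Hence $b\,\mathcal H[n-g]\le\frac12K(n|g)$. If $X\le P-1$, Eq. (5) shows that this equilibrium is the ring of the same energy. At any energy, Eq. (16) with $p=3$ shows that it obeys

$$
Y\ge3X-\tfrac92-o(1). \tag{18}
$$

### B. Entropy cost of a droplet

As in the model of Ref. [9], we place a compact vortex in a diffuse background. Fix $p>0$, set $\mu=2/b$, and take

$$
n=(1-\mu)g+\frac{\mu}{\pi\ell^2}\mathbf 1_U .
$$

Here $U$ is a disk of radius $\ell\le\epsilon/8$ on which $s$ has mean $\epsilon$. Equation (1) and $\epsilon\ll\mu$ give

$$
\mathcal H[n]=\mathcal H[g]+\mu^2\ln(\epsilon/\ell)+O(\mu^2).
$$

The overlap of the two components costs entropy at most $\ln2\int_Un=O(\mu)$. Also $\mathcal S[g]=\ln\epsilon+O(1)$. Thus

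$$
\mathcal S[n]\ge\mathcal S[g]-\mu\ln(\mu/\epsilon)-2\mu\ln(\epsilon/\ell)-O(\mu).
$$

Both errors are uniform in $\ell$, and $\ell$ cancels from $\mathcal S+b\mathcal H$. Varying $\ell$ attains every $X\ge p+o(1)$. Since $\ln(\mu/\epsilon)\simeq L/3$, equilibria at all these energies satisfy

$$
Y\le pX-\frac{p^2}2+\frac2p+o(1). \tag{19}
$$

With $p=1$, this contradicts Eq. (18) for $X\ge4$. Every equilibrium in that range is off axis.

### C. A matching bound for arbitrary densities

We need an estimate of logarithmic Hardy-Littlewood-Sobolev type [13] that is uniform as the layer narrows. Set $\tau=1/(b_*L^2)$ and $a=1-L^{-1/2}$. Split an arbitrary density into dilute and dense parts:

$$
n_1=\min(n,\tau/s^2),\qquad n_2=n-n_1,\qquad\mu=\int n_2 .
$$

Let $B(\mathbf r)=\{\mathbf r':G(\mathbf r,\mathbf r')>\ln2\}$, and let $\mu_1=\sup_{\mathbf r}\int_{B(\mathbf r)}n_2\le\mu$.

**Entropy.** Equation (15) gives $gs^2\le\epsilon$. Wherever $n_2>0$ we therefore have $\ln(n_1/g)\ge\Lambda\equiv\ln(\tau/\epsilon)\simeq L/3$. Consequently

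$$
K(n|g)=K(n_1|g)+K(n|n_1)+\int n_2\ln\frac{n_1}g\ge K(n_1|g)+K(n|n_1)+\Lambda\mu . \tag{20}
$$

**Dilute energy.** Both $G$ and the measure $d^2r/s^2$ are invariant under conformal automorphisms of the disk. Moving $\mathbf r$ to the origin shows that the set $\{G(\mathbf r,\cdot)>\xi\}$ has measure $\pi/(e^\xi-1)$.

Let $0\le w\le\tau/s^2$ have mass at most 2. Splitting Eq. (1) at $G=\tau$ gives

$$
\|\phi_w\|_\infty\le C\tau\ln(1/\tau)=O\!\left(\frac1{b_*L}\right). \tag{21}
$$

By Eq. (17), $b\,\mathcal H[n_1-g]\le O(1/L)\,K(n_1|g)$.

**Dense energy.** The same formula for the measure gives

$$
\int\frac{e^{aG}-1-aG}{s'^2}\,d^2r'=\pi a\int_0^\infty\frac{e^{a\xi}-1}{e^\xi-1}\,d\xi\le\frac\pi{1-a}.
$$

Apply Eq. (7) to $n$ and $n_1$ on $B(\mathbf r)$, with $v=aG$. Use $G\le\ln2$ outside $B(\mathbf r)$, and integrate against $n_2(\mathbf r)$. The relation $\mathbf r'\in B(\mathbf r)$ is symmetric, so

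$$
2\mathcal H[n_2]\le\mu^2\ln2+a^{-1}\left[\mu_1K(n|n_1)+\pi\tau\mu\sqrt L\right]. \tag{22}
$$

Convexity gives $\mathcal H[n-g]\le a^{-1}\mathcal H[n_2]+(1-a)^{-1}\mathcal H[n_1-g]$. Combining these estimates, for small $\epsilon$ we obtain

$$
K(n|g)-b\,\mathcal H[n-g]\ge\tfrac12K(n_1|g)+\left(1-\frac{b\mu_1}{2a^2}\right)K(n|n_1)+(\Lambda-1-b\mu)\,\mu . \tag{23}
$$

### D. Equilibrium states

Consider equilibria with $\epsilon\to0$ and $X\ge0$ convergent, and choose $P>X+1$. Comparison with the ring bounds $Y$. Equation (20) at $b=0$ then gives $\mu=O(1/b_*)$.

Put $\nu=b_*\mu_1/(2a^2)$, and take the reference ring with $p=\min(X,1/\nu)$. Equations (16) and (23) yield

$$
Y\ge J(X,\nu)+b_*(\mu-\mu_1)+\frac{K(n_1|g)}{2\sigma}-o(1), \tag{24}
$$

where

$$
J(X,\nu)=\frac{X^2}2+2\nu-\frac12\left(X-\frac1\nu\right)_+^2,\qquad J(X,0)=\frac{X^2}2 .
$$

For $0<p<X$,

$$
J(X,1/p)=pX-\frac{p^2}2+\frac2p=J(X,0)+\frac{4-p(X-p)^2}{2p}.
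$$

The largest value of $p(X-p)^2$ on this interval is $4X^3/27$. For $X<3$, the only minimizer of $J$ is therefore $\nu=0$. For $X>3$ it is $\nu=1/p$, where $X=p+2/p^2$ and $p<1$. At $X=3$ the minimizers are $\nu=0$ and $\nu=1$.

The ring and the trial state of Eq. (19) attain these minima asymptotically. Hence $Y\to\min_\nu J$, every limit point of $\nu$ is a minimizer, and

$$
b_*(\mu-\mu_1)\to0,\qquad K(n_1|g)=o(\sigma). \tag{25}
$$

If $\nu\to0$, apply Eqs. (5) and (23) with the ring of exactly the same energy. The right side of Eq. (23) is positive unless $n$ equals that ring. The equilibrium is thus exactly the ring.

Otherwise $\mu\simeq2/b$. Rings have $\mu=0$, so the equilibrium is off axis. We determine its remaining properties.

**Temperature.** Let $b',\gamma'$ be its multipliers, and use $g$ as a probability measure. By Eqs. (6) and (25), $\|n-g\|_1\to0$ and $\ln(n/g)=o(b_*\epsilon)$ in probability. Also

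$$
\int g\,|\phi_n-\phi_g|\le\|\phi_g\|_\infty\|n-g\|_1=o(\epsilon).
$$

Subtracting the logarithms of the two Poisson-Boltzmann equations gives

$$
(b'-b)\,\epsilon\,(1-e^{-s/\epsilon})-(\gamma'-\gamma)s+\text{const}=o\big((b_*+b')\epsilon\big)
$$

in probability. The variable $x=s/\epsilon$ is asymptotically exponential, and $1,x,e^{-x}$ are linearly independent. Therefore $b'\simeq b$ and $\gamma'\simeq1/\epsilon$.

**Dipole moment.** By Eq. (25), one set $B(\mathbf r_0)$ holds all but $o(\mu)$ of $n_2$. On this set $|\mathbf r-\mathbf r_0|^2<s\,(s+2|\mathbf r-\mathbf r_0|)$, so $|\mathbf r-\mathbf r_0|<3s$. Since $\int sn_2\le\epsilon=o(\mu)$, the dense part is a single droplet with $|\mathbf r_0|\to1$ and $|\int\mathbf r\,n_2|\simeq\mu$.

For the dilute part, write $\check f(\mathbf r)=f(-\mathbf r)$. Equation (2) implies

$$
|n_1-\check n_1|\le b'\max(n_1,\check n_1)\,\phi_{|n-\check n|}.
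$$

Integrating and using Eq. (21) gives $\|n_1-\check n_1\|_1\le O(1/L)\,(\|n_1-\check n_1\|_1+2\mu)$. The dilute dipole moment is therefore $o(\mu)$, and $|\boldsymbol{\mathcal D}|\simeq2/b$. This establishes Table I.

### E. Uniqueness of the transition

On $0\le X\le4$, let $F\ge0$ be the maximum entropy minus the entropy of the ring. It is continuous, vanishes at $X=0$, and is positive at $X=4$.

By Sec. IV D, any off-axis equilibrium in this interval has $X\ge3-o(1)$ and $b\le[1+o(1)]b_*$. The ring at the same energy has $b\ge[3-o(1)]b_*$. By (P2), $F$ is strictly larger just to the right of this energy. It cannot return to zero, because it would then have a positive interior maximum, where the same argument applies.

Let $\mathcal H_*$ be the largest zero of $F$. There is no off-axis equilibrium below it and no on-axis equilibrium above it. At $\mathcal H_*$ the ring is an equilibrium. So is a weak limit of equilibria from above, which retains $|\boldsymbol{\mathcal D}|\ge1/b_*$. Coexistence forces $X\to3$, which gives Eq. (9) and completes Result IV.

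## V. Conclusions and outlook

The off-axis transition of the chiral vortex gas changes order. Near the uniform state it is the continuous bifurcation of Refs. [4,5]. For $\mathcal M\ge0.99$ it is discontinuous, and for a thin layer it occurs at arbitrarily large $\hat\omega$. To leading order, $|\hat\beta|$ then decreases with energy, so the droplet phase has negative specific heat.

The ring survives the transition as a local entropy maximum. Since $\mu\le\|n-g\|_1$, Eq. (23) shows that it has greater entropy than any other density of the same $\mathcal H$ and $\mathcal M$ within $L^1$ distance $1/b$. Continuation from the Gaussian state would therefore pass the transition without meeting a local entropy instability.

At the transition, the droplet in the optimal trial state carries a fraction $1-p/X=2/3$ of the excess energy. Biskup, Chayes and Kotecký found the same fraction for the particle excess in two-dimensional systems with surface tension [14]. In both problems a quadratic background cost competes with a square-root droplet cost.

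We have not located the change of order, which lies between the neighborhood of $1/2$ and $0.99$. The ranges of validity of Results II and IV are not explicit, and all results concern the mean-field limit. The first-order regime proved here also requires a larger system than that of Ref. [4], where the layer would be thinner than a healing length. Result I applies to broad layers: at $\mathcal M=3/4$, for example, every equilibrium with $\mathcal H\ge\frac12\ln2-\frac14$ is off axis.

## Appendix A: Properties of equilibria

Densities with entropy bounded below form a weakly compact subset of $L^1$. On this set $\mathcal S$ is upper semicontinuous and $\mathcal H$ is continuous [10], as is $\mathcal M$. Every energy above $\mathcal H_B$ is reached by mixing $n_B$ with a small uniform disk of the same $\mathcal M$. Equilibria therefore exist at those energies.

Mixing any other density with $n_B$ raises its entropy. For $\mathcal H\le\mathcal H_B$, an equilibrium thus maximizes the strictly concave entropy on the convex set where the energy is at most $\mathcal H$. It is unique.

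For $\mathcal H>\mathcal H_B$, an equilibrium $n$ likewise maximizes the entropy among states of energy at least $\mathcal H$. By convexity of the energy, it also does so under the linear constraint $\int\phi_n(n'-n)\ge0$. Finite entropy makes $\phi_n$ bounded, continuous and locally in $W^{2,1}$.

Some bounded $n'$ of the same $\mathcal M$ satisfies this constraint strictly. Otherwise linear programming duality gives $\phi_n+c_1r^2\le c_0$, with equality almost everywhere on $\{n>0\}$. Then $\pi n=c_1$ on that set, so $\phi_n+c_1r^2$ is subharmonic with an interior maximum. It is therefore constant, which gives $\mathcal M=1/2$.

The Lagrange multiplier theorem for convex problems now gives Eq. (2) with $b\ge0$. Since $n\ne n_B$, we have $b>0$. This proves (P1).

The functions $1,r^2,\phi_n$ are independent because $n$ is not uniform. There is thus a bounded perturbation that preserves normalization and $\mathcal M$ and changes the energy at first order. This gives the curve in (P2), and hence lower semicontinuity of the maximum entropy. Compactness gives the rest of (P2).

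Finally, for $h$ as in (P3), an $O(\alpha^2)$ multiple of this perturbation restores the energy of $n(1+\alpha h)$. By Eq. (5) the entropy loss is $\frac12\alpha^2Q(h)+o(\alpha^2)$. It must be nonnegative, which proves (P3).

## Appendix B: Construction of the ring branch

Let $\psi$ be continuous on $0\le s\le1$, with $\|\psi\|_\infty\le2\epsilon$. Let $\varrho\propto e^{b\psi-\gamma s}$ be the probability density in $s$ with $\gamma$ chosen to give mean $\epsilon$. Since $b\epsilon\to0$, we have $\gamma\simeq1/\epsilon$ and $\varrho\simeq\gamma e^{-\gamma s}$ uniformly. The stream function of $\varrho/\pi$ is

$$
T\psi(s)=-\int_0^1\ln[1-\min(s,s')]\,\varrho(s')\,ds'=\epsilon(1-e^{-s/\epsilon})+o(\epsilon).
$$

A change $v$ of $b\psi$ changes $\varrho$ at first order by $\varrho\,\Pi v$, where $\Pi$ projects orthogonally to $1$ and $s$ in $L^2(\varrho)$. The resulting change of $T\psi$ is at most

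$$
\|\ln(1-s)\|_{L^2(\varrho)}\,\|v\|_\infty\le2\epsilon\,\|v\|_\infty .
$$

Thus $T$ maps the ball into itself and is a contraction with constant $2b\epsilon$. Its fixed point $\phi_g$ is smooth in $b$, with $\|\partial_b\phi_g\|_\infty=O(\epsilon^2)$. Therefore

$$
\frac{d\mathcal H[g]}{db}=\int\varrho\,\phi_g\,\Pi(\phi_g+b\,\partial_b\phi_g)\,ds=\|\Pi\phi_g\|_{L^2(\varrho)}^2+O(b\epsilon^3).
$$

For a unit exponential variable $x$, we have ${\rm Var}\,x=1$, ${\rm Var}\,e^{-x}=1/12$ and ${\rm Cov}(x,e^{-x})=-1/4$. Hence $\|\Pi\phi_g\|^2\simeq\epsilon^2(\frac1{12}-\frac1{16})=\chi$, which proves Eq. (15).

## References

1. L. Onsager, Nuovo Cimento Suppl. **6**, 279 (1949).
2. G. Joyce and D. Montgomery, J. Plasma Phys. **10**, 107 (1973).
3. G. Gauthier *et al.*, Science **364**, 1264 (2019); S. P. Johnstone *et al.*, Science **364**, 1267 (2019).
4. M. T. Reeves *et al.*, "Turbulent relaxation to equilibrium in a two-dimensional quantum vortex gas," Phys. Rev. X **12**, 011031 (2022), arXiv:2010.10049.
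5. R. A. Smith, Phys. Rev. Lett. **63**, 1479 (1989); R. A. Smith and T. M. O'Neil, Phys. Fluids B **2**, 2961 (1990).
6. P.-H. Chavanis and J. Sommeria, J. Fluid Mech. **314**, 267 (1996).
7. J. Carreño-Donoso, S. Thalabard, Y. Zhu, T. Frisch, J. Laurie, and S. Nazarenko, "Emergence of zonal flows in an imbalanced point-vortex system," arXiv:2610.38612.
8. P. Chen and M. C. Cross, Phys. Rev. E **50**, 2022 (1994).
9. E. Sarid, C. Teodorescu, P. S. Marcus, and J. Fajans, Phys. Rev. Lett. **93**, 215002 (2004).
10. E. Caglioti, P.-L. Lions, C. Marchioro, and M. Pulvirenti, Commun. Math. Phys. **174**, 229 (1995).
11. D. Benedetto, E. Caglioti, and M. Nolasco, "Microcanonical phase transitions for the vortex system," arXiv:2307.00345.
12. S. Karlin, F. Proschan, and R. E. Barlow, Pacific J. Math. **11**, 1023 (1961).
13. E. Carlen and M. Loss, Geom. Funct. Anal. **2**, 90 (1992). For a related inequality with the conformally invariant measure, see G. Mancini and K. Sandeep, Commun. Contemp. Math. **12**, 1055 (2010).
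14. M. Biskup, L. Chayes, and R. Kotecký, Europhys. Lett. **60**, 21 (2002).
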